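# Gorenstein Fano threefolds of degree greater than 64: a short proof via conics

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Karzhemanov's classification of Fano threefolds with canonical Gorenstein singularities and $64<(-K)^3\le 70$. The proof does not use Prokhorov's theorem on degree $\ge72$, and reproves it. We show that large degree forces a fibration by conics. The discriminant of a binary quadratic form then determines the anticanonical system.

## 1. Introduction

We work over $\mathbb C$.

**Theorem.** *Let $X$ be a Fano threefold with canonical Gorenstein singularities and $(-K_X)^3>64$. Then $X$ is one of the following.*

1. *$\mathbb P(1,1,1,3)$ or $\mathbb P(1,1,4,6)$, of degree $72$.*
2. *The image of the anticanonically embedded $\mathbb P(1,1,4,6)\subset\mathbb P^{38}$ under birational projection from a singular cDV point. It has degree $70$.*
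3. *The anticanonical image of the scroll $\mathbb P(\mathcal O_{\mathbb P^1}(5)\oplus\mathcal O_{\mathbb P^1}(2)\oplus\mathcal O_{\mathbb P^1})$. It has degree $66$.*

*All four threefolds occur, and each has a non-cDV point.*

**Previous work.** The case of degree $\ge 72$ is due to Prokhorov [Pr], and the rest is the main theorem of Karzhemanov [Ka]. I know of no other proof of Karzhemanov's theorem. His argument uses Prokhorov's theorem and much of its proof; the two papers total 70 pages. They rely on Namikawa's smoothing theorem, the classification of smooth Fano threefolds, Cutkosky's classification of extremal contractions, and degree bounds for hyperelliptic and trigonal Fano threefolds. They then analyse each outcome of a minimal model program. The bound 72 has since been extended to non-Gorenstein threefolds by Jiang–Liu–Liu [JLL] and Jiang–Zhang–Zou [JZZ], whose theorems do not classify degrees below 72.

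**What is new.** The statement is known and the proof is new. It has three steps.

- Counting jets along minimal rational curves produces a fibration (§3). Fano threefolds of Picard number one need no separate treatment.
- A del Pezzo fibration can always be refined to a conic fibration (§4).
- The discriminant embeds $H^0(-K_X)$ in the space of anticanonical forms on $\mathbb P(1,1,n,n+2)$ with $n\in\{1,3,4\}$ (§5). The Hodge index theorem identifies the subspace (§6).

Nothing from [Pr], [Ka], [JLL] or [JZZ] is quoted. Borrowed techniques are credited where they appear.

## 2. Set-up

We use the threefold minimal model program (MMP) and vanishing theorems [KM], the basic theory of rational curves [Ko], classical surface theory, and the following facts.

- **(A)** If $X$ is a canonical Gorenstein Fano threefold and $|-K_X|$ has base points, then $(-K_X)^3\le22$ [JR]. This is also used in [Ka].
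- **(B)** A klt projective variety with nef and big anticanonical class is rationally connected [Zh].
- **(C)** If $Y$ is a projective threefold with isolated hypersurface singularities and $\varphi:\mathbb P^1\to Y$ is nonconstant, then $\dim_{[\varphi]}\operatorname{Hom}(\mathbb P^1,Y)\ge\deg\varphi^*(-K_Y)+3$ [Ko, II.1.3].
- **(D)** If $Y$ is projective, $\Delta\ge0$ and $-(K_Y+\Delta)$ is nef and big, then the non-klt locus of $(Y,\Delta)$ is connected [FA, 17.4].

Fix $X$ as in the Theorem. A *model* is a projective $\mathbb Q$-factorial terminal threefold $Y$ with a crepant birational morphism to $X$. Models exist and all have the same Picard number. They are Gorenstein, so they have isolated hypersurface singularities. Put
$$L=-K_Y,\qquad V=H^0(Y,L),\qquad N=\dim V=\tfrac12L^3+3\ge36 .$$
By (A), $|L|$ is free. Its general member $\Sigma$ is therefore a smooth K3 surface.

A divisor is *movable* if its linear system is nonempty and has no fixed component. A *fibration* is a surjective morphism with connected fibres onto a normal projective variety.

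**Lemma 1.** *Let $Y$ be a model, $Y\to Z$ a fibration (possibly to a point), and $M$ a movable divisor. After flops over $Z$, we obtain a model on which $M$ is semiample over $Z$.*

*Proof.* Since $L$ is nef and big, we can run the $M$-MMP over $Z$. Every contraction is small because $M$ is movable. If the contracted ray were $L$-positive, it would contain a rational curve. By (C), deformations of this curve would sweep out at least a surface, which is impossible. So every step is a flop over $X$ and yields a model. At the end $M$ is nef over $Z$, hence semiample over $Z$ by the base point free theorem. ∎

## 3. A fibration exists

This section uses the varieties of minimal rational tangents of Hwang and Mok [HM], and Cartan's prolongation property (see [LM, §2]).

**Proposition 2.** *Some model has a fibration onto $\mathbb P^1$ or onto a surface.*

*Proof.* **Step 1: minimal curves.** By (B), $Y$ is uniruled. Among the components of $\operatorname{Hom}(\mathbb P^1,Y)$ parametrizing nonconstant maps that dominate $Y$, choose one, $\mathcal H$, of least degree with respect to an ample divisor. Let $\varphi\in\mathcal H$ be general and put $e=\deg\varphi^*L$.

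The lift $\tilde\varphi$ to a resolution $\tilde Y$ is free. Hence
$$\deg\tilde\varphi^*(-K_{\tilde Y})+3\ \ge\ \dim\mathcal H\ \ge\ e+3,$$
where the second inequality is (C). All discrepancies of $Y$ are positive, so $\varphi$ avoids $\operatorname{Sing}Y$ and is free. Minimality and bend-and-break give $h^0(\varphi^*T_Y(-2))\le1$, as in [Ko, IV.2.9]. Thus
$$\varphi^*T_Y=\mathcal O(2)\oplus\mathcal O(1)^{e-2}\oplus\mathcal O^{4-e},\qquad e\in\{2,3,4\}.$$

First-order deformations fixing $x=\varphi(0)$ move the vector $\varphi'(0)$ exactly through the fibre of $\mathcal O(2)\oplus\mathcal O(1)^{e-2}$. So for general $x$, the tangent directions of the general curves of $\mathcal H$ through $x$ have closure $\mathcal C_x\subset\mathbb P(T_xY)=\mathbb P^2$ of pure dimension $e-2$.

**Step 2: $\mathcal C_x$ lies in a line.** Choose local coordinates and trivialize $L$. Let $G_m$ be the space of degree $m$ Taylor terms at $x$ of the sections in $V$ of multiplicity $\ge m$ at $x$. Then $N=\sum_m\dim G_m$.

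For general $x$, partial derivatives map $G_m$ into $G_{m-1}$. Indeed, any section of multiplicity $\ge m$ at $x$ extends to a holomorphic family $x\mapsto s_x\in V$ with $\operatorname{mult}_xs_x\ge m$. The section $\partial s_x/\partial x_i\in V$ has multiplicity $\ge m-1$. Its term of degree $m-1$ is minus the $i$-th derivative of the degree $m$ term of $s_x$.

A section of multiplicity $>e$ at $x$ vanishes on every curve of $\mathcal H$ through $x$. So $G_m$ vanishes on $\mathcal C_x$ for $m>e$. Taking derivatives, we see that it vanishes there to order at least $m-e$. Suppose that $\mathcal C_x$ spans $\mathbb P^2$.

- If $e=4$, then $G_m=0$ for $m\ge5$, so $N\le35$.
- If $e=3$, then $\mathcal C_x$ has a reduced equation $\gamma$ of degree $\ge2$, and $\gamma^{m-3}$ divides every form in $G_m$ for $m\ge4$. So $N\le20+6+3+1=30$.
- If $e=2$, take three points of $\mathcal C_x$ as the coordinate points. Every form in $G_m$ then has degree $\le2$ in each variable, so $N\le27$.

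Each case contradicts $N\ge36$. Hence $e\le3$, and the spans of the $\mathcal C_x$ define a distribution $\mathcal D\subset T_Y$ of rank 1 or 2.

**Step 3: $\mathcal D$ is integrable.** Only rank 2 needs proof. Recall that a general free curve avoids any given subset of codimension two [Ko, II.3.7].

If $e=3$, Step 1 gives $\varphi^*\mathcal D=\mathcal O(2)\oplus\mathcal O(1)$. The bracket $\Lambda^2\mathcal D\to T_Y/\mathcal D$ pulls back to a map $\mathcal O(3)\to\mathcal O$, so it vanishes.

Let $e=2$, and suppose that $\mathcal D$ is not integrable. On a small ball around a general point, the curves of $\mathcal H$ form finitely many foliations. Choose two with independent tangent fields $\xi,\eta$. Then $\xi$, $\eta$ and $\zeta=[\xi,\eta]$ span all vector fields over the field $\mathcal M$ of meromorphic functions.

View a basis of $V$ as a vector $\mathbf s\in\mathcal M^N$. Let $W_m$ be the $\mathcal M$-span of the vectors obtained by applying words of length $\le m$ in $\xi,\eta$ to $\mathbf s$. The entries of $\mathbf s$ are linearly independent over $\mathbb C$, so $\bigcup W_m=\mathcal M^N$ by the Wronskian criterion.

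The fields $\xi,\eta$ act $\mathcal M$-linearly, with degree one, on $\bigoplus W_m/W_{m-1}$, and $\mathbf s$ generates this module. The triple brackets $[\xi,\zeta]$ and $[\eta,\zeta]$ act as zero, because they are $\mathcal M$-combinations of $\xi,\eta,\zeta$. Moreover $\xi^3\mathbf s,\eta^3\mathbf s\in W_2$, because $V$ restricts to a space of dimension $\le3$ on each curve. Writing $\mathfrak n$ for the Heisenberg Lie algebra on $\xi,\eta$, we get
$$N\le\dim U(\mathfrak n)/\big(U(\mathfrak n)\xi^3+U(\mathfrak n)\eta^3\big).$$
The quotient is the standard presentation of the irreducible $\mathfrak{sl}_3$-module of highest weight $(2,2)$ [Hu, §21.4]. Its dimension is $27$, a contradiction.

**Step 4: conclusion.** The general leaf of $\mathcal D$ is algebraic. In rank 1 it is a curve of $\mathcal H$, and in rank 2 it is swept out by curves of $\mathcal H$ meeting a fixed one. So some nonconstant rational function is constant on the leaves. Let $M$ be a general member of the corresponding pencil. A general curve of $\mathcal H$ avoids the base locus of the pencil, so it has degree zero on $M$. Thus $M$ is movable, nonzero and not big. Apply Lemma 1. If the resulting base is a curve, it is $\mathbb P^1$ by (B). ∎

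## 4. A conic fibration exists

**Proposition 3.** *Some model has a fibration onto a surface.*

By Proposition 2 we may assume that there is a fibration $f:Y\to\mathbb P^1$, with fibre class $F$. Let $\Bbbk=\mathbb C(\mathbb P^1)$, and let $\Phi$ be the geometric generic fibre. It is a smooth surface, and $-K_\Phi$ is free and big. Put $d=K_\Phi^2\le 9$ and write
$$f_*\mathcal O_Y(L)=\bigoplus_{i=0}^d\mathcal O(a_i),\qquad a_0\ge\dots\ge a_d .$$
Since $H^1(Y,L)=0$, we have $N=\sum(a_i+1)$. The splitting gives a basis $s_0,\dots,s_d$ of $H^0(\Phi,-K_\Phi)$. Let $U_k$ be the span of the $s_i$ with $a_i\ge k$.

The next lemma is an idea of C. Jiang [Ji].

**Lemma 4.** *Let $D_j\in|U_{k_j}|$, and let $c_j>0$ be rational numbers with $\sum c_j<1$ and $\sum c_jk_j=2$. Then $(\Phi,\sum c_jD_j)$ is not klt.*

*Proof.* Being klt is an open condition, and combinations of the $s_i$ with complex coefficients are Zariski dense in each $U_k$. So we may assume that $D_j$ is the restriction of a member of $|L-k_jF|$. Take two general fibres $F_1,F_2$ and put $\Delta=F_1+F_2+\sum c_jD_j$. Then $-(K_Y+\Delta)\equiv(1-\sum c_j)L$. By (D), the non-klt locus is connected. It contains $F_1$ and $F_2$, so it dominates $\mathbb P^1$. ∎

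**Lemma 5.** *Let $D\in|U_k|$ with $k\ge4$, and let $m$ be the largest multiplicity of a component of $D$. Then $k/2\le m\le6$. If $m\ge3$, only one component has multiplicity $m$.*

*Proof.* A general $C\in|-K_\Phi|$ is smooth and transverse to $D_{\rm red}$. Resolving the pencil $\langle C,D\rangle$ gives a relatively minimal elliptic fibration with a section. One fibre consists of $D$ and some attached chains: where $C$ meets a component of multiplicity $\mu$, the chain has multiplicities $\mu-1,\dots,1$.

By Lemma 4, the log canonical threshold of $D$ is at most $2/k\le1/2$. Reduced Kodaira fibres have threshold at least $2/3$. So the fibre has type $\mathrm I_b^*$, $\mathrm{IV}^*$, $\mathrm{III}^*$ or $\mathrm{II}^*$. Then $D$ has normal crossing support, its threshold is $1/m$, and $m=2,3,4,6$ respectively. In the last three types the maximum is attained once. ∎

*Proof of Proposition 3.* Call a fibration $\Phi\to\mathbb P^1$ with rational general fibre a *ruling*. A Galois-invariant ruling gives a rational map from $Y$ to a surface that is a morphism over an open subset of $\mathbb P^1$. The associated movable divisor has Iitaka dimension 2, and Lemma 1 finishes the proof. So assume that there is no invariant ruling.

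**Case $d\ge7$.** The surfaces $\mathbb F_1$, $\mathbb F_2$ and the plane blown up at two infinitely near points each have a unique ruling. So $\Phi$ is $\mathbb P^2$, $\mathbb P^1\times\mathbb P^1$, or the plane blown up at two distinct points. These are toric, and we degenerate a basis to the monomial basis, as in [BJ].

Order the monomials of $H^0(-K_\Phi)$ by a general one-parameter subgroup of the torus. By Gaussian elimination, choose $s_i'\in U_{a_i}$ with distinct leading monomials. Then $D=\sum\operatorname{div}s_i'$ degenerates to the toric divisor defined by the product of all the monomials. Its largest multiplicity is $10$, $9$ and $10$ in the three cases. Hence $(\Phi,cD)$ is klt for $c<1/10$. But $\sum a_i=N-d-1\ge26$, so Lemma 4 applies with every $c_i=2/\sum a_j\le1/13$. This is a contradiction.

**Case $d\le6$.** Since $N\ge36$, we have $a_0\ge5$. By Lemma 5, $a_0\le12$. Also $a_d\le1$. Otherwise $|U_2|$ would contain a general $C\in|-K_\Phi|$, and the klt boundary $(1-5\varepsilon)C+2\varepsilon D$, with $D\in|U_5|$ and $\varepsilon$ small, would contradict Lemma 4. If $a_1\le3$, then $N\le13+5\cdot4+2=35$. Hence $\dim U_4\ge2$.

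By Lemma 5 and Bertini's theorem, $|U_4|$ has a fixed component. For the same reason, the fixed part of $|U_5|$ has a unique component $\Gamma$ of largest multiplicity $m\ge3$. By uniqueness, $\Gamma$ is Galois-invariant.

Let $P\ne0$ be the movable part of $|U_4|$. It is nef and defined over $\Bbbk$, and $-(K_\Phi+P)$ is effective and nonzero. Run the $(K_\Phi+P)$-MMP over $\Bbbk$. It contracts $P$-trivial $(-1)$-curves and ends with a Mori fibre space. There is no invariant ruling, so the result is a morphism $\psi:\Phi\to\Phi'$ with both $\psi_*P$ and $-(K_{\Phi'}+\psi_*P)$ ample. Thus $\Phi'$ is a del Pezzo surface without $(-1)$-curves, so it is $\mathbb P^2$ or $\mathbb P^1\times\mathbb P^1$.

An anticanonical curve on $\mathbb P^1\times\mathbb P^1$ has no component of multiplicity $\ge3$. So in that case $\psi(\Gamma)$ is an invariant point, and projection from it gives an invariant birational morphism $\Phi\to\mathbb P^2$. We may therefore assume $\Phi'=\mathbb P^2$.

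Now $\psi(\Gamma)$ is not a point, since the lines through it would give an invariant ruling. So every member of $|U_5|$ maps to the same triple line $3\psi(\Gamma)$. Hence $\dim U_5=1$ and $m=3$. This gives $a_1\le4$ and, by Lemma 5, $a_0\le6$. Then $N\le7+5\cdot5+2=34$, a contradiction. ∎

## 5. The discriminant

The general fibre of a fibration of $Y$ onto a surface is a *conic*, that is, a $\mathbb P^1$ of $L$-degree 2. So the K3 surface $\Sigma$ has degree 2 over the base.

**Lemma 6.** *Some model has a fibration onto $S=\mathbb P^2$ or onto $S=\mathbb F_n$ with $n\ne1$.*

*Proof.* Choose a model and a fibration $f:Y\to S_0$ onto a surface with $\rho(S_0)$ maximal. By (B), $S_0$ is rational. It suffices to show that $S_0$ is smooth.

Suppose that a fibre $f^{-1}(p)$ contains a divisor. A general hyperplane section through $p$ pulls back to $M+E$, where $M$ is movable and $E\ne0$ is effective and lies over $p$. After applying Lemma 1, $M$ defines $Y\to S_1\to S_0$ with $S_1\to S_0$ birational. On a general hyperplane section of $Y$, the divisor $E$ is exceptional over $S_0$, so it has negative square. Hence $M$ is not numerically trivial over $S_0$, and $\rho(S_1)>\rho(S_0)$. This contradicts maximality.

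So all fibres are curves. Given $p\in S_0$, a general $\Sigma$ is therefore finite over a neighbourhood of $p$. There $S_0=\Sigma/\iota$ for an involution $\iota$. Since $S_0$ is rational, $\iota$ changes the sign of the holomorphic 2-form. So $\iota$ is a reflection at each fixed point, and $S_0$ is smooth at $p$. ∎

Fix $Y\to S$ as in Lemma 6, and let $\pi:\Sigma\to S$ be its restriction. On $\mathbb F_n$, let $\sigma$ be the negative section and $\mathfrak f$ a fibre. Take standard affine coordinates $t,y$ on $S$, with $\sigma=\{y=\infty\}$ in the case of $\mathbb F_n$.

Let $U$ be the three-dimensional $\mathbb C(S)$-space of sections of $L$ on the generic conic. In terms of a coordinate $z$ on the geometric generic conic, an element of $U$ is
$$s=(p_0+p_1z+p_2z^2)\,\partial_z\wedge\partial_t\wedge\partial_y .$$
Put
$$q(s)=(p_1^2-4p_0p_2)\,(\partial_t\wedge\partial_y)^{2}.$$
The discriminant of a vector field on $\mathbb P^1$ does not depend on the coordinate. So $q$ is a nondegenerate quadratic form on $U$ with values in the rational sections of $-2K_S$. Its polar form is
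$$b(s,s')=p_1p_1'-2p_0p_2'-2p_2p_0'.$$
From now on we omit the factors involving $\partial_t,\partial_y,\partial_z$.

**Lemma 7.** *We have $b(V,V)\subset H^0(S,-2K_S)$. For general $s\in V$, the divisor of $q(s)$ is reduced.*

*Proof.* Let $\Sigma=\{s=0\}$ be general. The residue of the 3-form $1/s$ is a nowhere vanishing holomorphic 2-form on $\Sigma$. It equals
$$\frac{dt\wedge dy}{p_1+2p_2z}=\frac{dt\wedge dy}{\sqrt{p_1^2-4p_0p_2}} .$$
By the ramification formula, $q(s)$ has order 1 along each branch curve of $\pi$ and order 0 along every other curve. So $q(s)$ is regular for general $s$, and hence $b$ is regular on all of $V$. ∎

If $S=\mathbb F_n$ with $n\ge3$, then $-2K_S\cdot\sigma=4-2n<0$. So for general $s$,
$$\operatorname{div}q(s)=\sigma+B,\qquad 0\le B\cdot\sigma=4-n. \tag{1}$$
Thus $n\le4$.

On $\mathbb F_2,\mathbb F_3,\mathbb F_4$, let $\ell\in|\sigma+n\mathfrak f|$ be general. On $\mathbb P^2$, let $\ell$ be a general line and put $n=1$. On $\mathbb F_0$, let $\ell$ be a general curve of bidegree $(1,1)$ and put $n=2$. In all cases $\ell\cong\mathbb P^1$, $\ell^2=n$ and $-K_S\cdot\ell=n+2$.

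For $n\in\{1,3,4\}$ define
$$V_n=H^0(-2K_S)\oplus H^0(-K_S)\,z\oplus\mathbb Cz^2=\big\langle\, t^iy^jz^k:\ i+nj+(n+2)k\le2n+4\,\big\rangle .$$
This is the space of anticanonical forms on $\mathbb P(1,1,n,n+2)$. Its dimension is $39,36,39$ for $n=1,3,4$.

**Proposition 8.** *We have $n\in\{1,3,4\}$, and $V\subset V_n$ for a suitable coordinate $z$ defined over $\mathbb C(S)$.*

*Proof.* **Step 1: counting sections.** We restrict a vector bundle to $\ell$, as is done for rank two bundles in [Pr, §10]. Let $\mathcal E$ be the double dual of the $\mathcal O_S$-submodule of $U$ generated by $V$. It is a vector bundle, and Lemma 7 gives a pairing $b:\mathcal E\otimes\mathcal E\to\mathcal O(-2K_S)$.

The space $V$ has no base point on the generic conic. So $\mathcal E$ has rank $r\in\{2,3\}$, and $b$ is generically nondegenerate: the degenerate planes in $U$ are exactly the pencils with a base point. Write $\mathcal E|_\ell=\bigoplus\mathcal O(e_i)$ with $e_1\ge\dots\ge e_r\ge0$. Two summands are orthogonal if their degrees sum to more than $2n+4$. Nondegeneracy therefore gives
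$$e_i+e_{r+1-i}\le2n+4 .$$

Restricting $\mathcal E(-j\ell)$ to $\ell$ gives
$$h^0(\mathcal E(-j\ell))-h^0(\mathcal E(-(j+1)\ell))\le\sum_i\max(0,e_i+1-jn). \tag{2}$$
So $N\le\sum\nu(e_i)$, where $\nu(e)=\sum_{j\ge0}\max(0,e+1-jn)$ is increasing and convex. If $r=2$, then $N\le\nu(2n+4)+1\le29$. Hence $r=3$, and $N\le\beta(\max(e_1,n+2))$, where
$$\beta(e)=\nu(e)+\nu(n+2)+\nu(2n+4-e).$$
By convexity, $\beta$ is nondecreasing for $e\ge n+2$. Its top values are as follows.

| $n$ | 1 | 2 | 3 | 4 |
|---|---|---|---|---|
| $\beta(2n+4)$ | 39 | 35 | 36 | 39 |
| $\beta(2n+3)$ | 34 | 31 | 33 | 36 |
| $\beta(2n+2)$ | 31 | 29 | 30 | 34 |

Therefore $n\in\{1,3,4\}$, and either $e_1=2n+4$ or $(n,e_1)=(4,11)$.

**Step 2: a rational point on the generic conic.** Let $k$ be the least integer with $kn>n+2$. In each remaining case, the terms of $\nu(e_1)$ with $j\ge k$ sum to at least 4. So the right sides of (2) with $j<k$ sum to at most 35, and $\mathcal E(-k\ell)$ has a nonzero section.

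Let $\mathcal O(A)\subset\mathcal E$ be the saturation of the resulting subsheaf $\mathcal O(k\ell)$. It is a subbundle along a general $\ell$, and $A\cdot\ell>n+2\ge e_2$. Hence $A\cdot\ell=e_1$. Since $2e_1>2n+4$, the subsheaf $\mathcal O(A)$ is isotropic. Its generator thus has a double zero on the generic conic, at a point defined over $\mathbb C(S)$.

Choose $z$ over $\mathbb C(S)$ with this point at infinity. Then $\mathcal O(A)$ is generically spanned by the constant polynomial $1$, and $b(1,s)=-2p_2(s)$. So, up to a fixed factor, $p_2$ is a nonzero linear map $V\to H^0(-2K_S-A)$.

**Step 3: the image of $p_2$ is one-dimensional.** Otherwise the image has a nonzero movable part, which has positive degree on $\ell$. Since $(-2K_S-A)\cdot\ell=2n+4-e_1$, we get $(n,e_1)=(4,11)$. The movable part then has degree 1 on $\ell$, so it is $|\mathfrak f|$.

Thus, for general $s$, the coefficient $p_2(s)$ vanishes on a general fibre $\mathfrak f$. The poles of $p_0$ and $p_1$ lie in a divisor independent of $s$. So $q(s)|_{\mathfrak f}=p_1^2|_{\mathfrak f}$ is a square. But by (1), $B$ is disjoint from $\sigma$, so $q(s)|_{\mathfrak f}$ has a simple zero at $\sigma\cap\mathfrak f$. This is a contradiction.

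**Step 4: completing the square.** We now have $V=\mathbb Cs_1\oplus V'$, where $p_2(s_1)\ne0$ and $p_2$ vanishes on $V'$. Replace $z$ by $p_2(s_1)z+p_1(s_1)/2$. Then $s_1=z^2-q(s_1)/4$, which lies in $V_n$. For $s=p_0+p_1z\in V'$, both $q(s)=p_1^2$ and $b(s,s_1)=-2p_0$ are regular by Lemma 7. So $p_1\in H^0(-K_S)$ and $p_0\in H^0(-2K_S)$. ∎

## 6. Proof of the Theorem

### The subspace $V$

If $n=3$, then $V=V_3$ by dimension. Let $n\in\{1,4\}$, so that $V$ has codimension at most 3 in $V_n$.

View $z$ as the fibre coordinate on the total space $T$ of $-K_S$. A general $s\in V$ defines a double cover $\bar\Sigma\subset T$ of $S$. It is normal by Lemma 7, so $\pi$ factors through a birational morphism $\Sigma\to\bar\Sigma$. Since $K_\Sigma=0$, this morphism is an isomorphism over the smooth locus.

For $n=1$, put $H=\pi^*\ell$, so that $\pi^*(-2K_S)\sim6H$.

For $n=4$, equation (1) shows that $\bar\Sigma$ is smooth over $\sigma$ and that $\pi^*\sigma=2\tau$ with $\tau^2=-2$. Put $H=\tau+2\pi^*\mathfrak f$, so that $2H\sim\pi^*\ell$ and $\pi^*(-2K_S)\sim6H+2\tau$. By (1), $s$ contains $y^3$ as well as $z^2$ with nonzero coefficient. So $y$ and $z$ have poles of orders 2 and 3 along $\tau$. Hence $V_4$ pulls back to sections of $6H$, and as such a section, $t^iy^jz^k$ vanishes to order $6-2j-3k\ge0$ along $\tau$.

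In both cases $H$ is nef, $H^2=2$, and $V$ cuts out a subsystem of $|6H|$. Let $Z\ge0$ be its fixed part. Since $|L|$ is free, $L|_\Sigma\sim6H-Z$. Therefore
$$6\ \ge\ 72-L^3\ =\ 6H\cdot Z+L\cdot Z .$$
If $H\cdot Z>0$, then $H\cdot Z=1$ and $L\cdot Z=0$. This gives $Z^2=6$, contradicting the Hodge index theorem. So $H\cdot Z=0$, and each component of $Z$ is either $\tau$ or contracted by $\pi$.

Let $T^\circ$ be $T$ if $n=1$, and the part of $T$ over $S\setminus\sigma$ if $n=4$. By what we just proved, $V$ has only finitely many base points on $T^\circ$. Being singular at a point of $T^\circ$ imposes four independent conditions on $V_n$. So the general $\bar\Sigma$ is smooth at these base points, and $Z$ has no contracted component.

Thus $Z=0$ if $n=1$. If $n=4$, then $Z=\mu\tau$ and $L^3=72-2\mu^2$, so $\mu\le1$.

If $Z=0$, then $N=39$ and $V=V_n$. If $Z=\tau$, then $N=38$. The only monomials not vanishing along $\tau$ are $y^3$ and $z^2$. So their coefficients have the same ratio throughout $V$ as in $s$. After rescaling $y$, the space $V$ is the hyperplane
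$$V_4^{o}=\{\text{forms in }V_4\text{ vanishing at }o=(0:0:1:1)\in\mathbb P(1,1,4,6)\}.$$
The germ at $o$ is $\mathbb C\times\mathbb C^2/\{\pm1\}$, a singular cDV point.

### Identification of $X$

Each of $V_1,V_3,V_4,V_4^o$ contains $1,t,y,z$, so $|L|$ is birational. Hence the intersection of two general members of $|L|$ is a nonhyperelliptic curve, with canonical class $L$. By Kawamata–Viehweg vanishing, its canonical ring is the quotient of $R=\bigoplus H^0(Y,mL)$ by two elements of degree one. By Max Noether's theorem, $R$ is then generated in degree one. So $X=\operatorname{Proj}R$ is the image of the map given by $V$, and its degree is $2N-6$.

- The spaces $V_1$ and $V_4$ give case 1.
- The space $V_4^o$ gives the projection from $o$, which is case 2.
- The space $V_3$ gives case 3. Indeed, the anticanonical class of the scroll is three times the tautological class minus five fibres. Its sections are the sums $\sum g_{jk}(t)y^jz^k$ with $\deg g_{jk}\le10-3j-5k$, and these form $V_3$.

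### A non-cDV point

The coefficient of $z^2$ in each element of $V$ is constant. So the divisor $\{z=\infty\}$ maps to a point of $X$, at which a general $s\in V$ does not vanish. At that point $\omega_X$ is generated by
$$1/s=\frac{dz\wedge dt\wedge dy}{p_0+p_1z+p_2z^2}.$$
This form has order 0 along $\{z=\infty\}$, so the divisor has discrepancy 0. A cDV point is not the centre of any crepant divisor [KM, 5.34]. Hence the point is not cDV.

### Existence

Let $W\to S$ be the $\mathbb P^1$-bundle compactifying $T$. Then $H^0(W,-K_W)=V_n$, and $V_1$ is free.

For $n=3,4$, use the coordinates $u=1/y$ and $v=z/y^2$ near $\sigma$; the chart at $t=\infty$ is symmetric. The base locus of each of $V_3$, $V_4$ and $V_4^o$ is the curve $u=v=0$. The base ideal is $(u,v^2)$ for $V_3$ and $V_4$. For $V_4^o$ it is $(u-v^2,uv,u^2)=(u-v^2,v^3)$.

These ideals are resolved by two, respectively three, blow-ups of smooth curves along which the general member has multiplicity one. The resulting smooth threefold has a free and big anticanonical class, whose space of sections is the given space. Its anticanonical model is a canonical Gorenstein Fano threefold. So all four cases occur. ∎
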